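\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Slab}{\mathrm{Slab}}

\begin{document}
\title{Loop percolation in slabs of $\Z^d$, $d\geq 3$, by a contour argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.~Chang proved that a supercritical random walk loop soup on $\Z^d$, $d\geq3$, still percolates when one keeps only the loops of bounded length inside a two-dimensional slab, provided that the length bound and the width are large. He also proved that the critical intensity decreases strictly with the length bound. We give a short proof of both statements. The dynamic renormalization of Grimmett and Marstrand is replaced by a Peierls estimate for the maximal region in which sprinkling makes the cluster grow. The local input is that a set with many vertices in one box is likely to be connected to many vertices in the next box. Neither uniqueness of the infinite cluster nor an exploration process is needed. Applied to loops of length two, the argument proves the Grimmett--Marstrand theorem for Bernoulli bond percolation.
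\end{abstract}

\section{Introduction}

Percolation by a Poisson ensemble of random walk loops goes back to Y.~Le Jan and S.~Lemaire \cite{LeJan,LeJanLemaire}. Its phase transition on $\Z^d$ was investigated by Y.~Chang and A.~Sapozhnikov \cite{CS}, and its supercritical phase by Chang \cite{Chang}. This note gives a simpler proof of the main theorem of \cite{Chang}, on which the other results of that paper are built.

Fix $d\geq3$ and a killing parameter $\kappa\geq0$. A \emph{based loop} of length $t\geq2$ is a sequence $\dot\ell=(x_0,\ldots,x_{t-1})$ in $\Z^d$ such that $x_i$ and $x_{i+1}$ are neighbors for every $i$ modulo $t$. It carries the weight
\[
\dot\mu(\dot\ell)=\frac1t\,\bigl(2d(1+\kappa)\bigr)^{-t}.
\]
A \emph{loop} $\ell$ is a class of based loops under cyclic shifts. Its length $|\ell|$ is even, and its mass $\mu(\ell)$ is the sum of the weights in the class. In the \emph{loop soup} $\cL_\alpha$, the multiplicities of the loops $\ell$ are independent Poisson variables with means $\alpha\mu(\ell)$. We write $\cL_\alpha^{\leq m}$ for the part made of loops of length at most $m$. A collection of loops \emph{opens} the edges that its loops cross, and it \emph{percolates} if these edges form an infinite cluster with positive probability.

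Let $\alpha_c$ be the infimum of the $\alpha$ for which $\cL_\alpha$ percolates. Define $\alpha_c^{(m)}$ in the same way from $\cL_\alpha^{\leq m}$, and $\widetilde\alpha_c^{(m)}$ from the loops of $\cL_\alpha^{\leq m}$ that are contained in
\[
\Slab(m)=\Z_+^2\times\{0,\ldots,m\}^{d-2},\qquad \Z_+=\{0,1,\ldots\}.
\]
These thresholds depend on $\kappa$, which we leave out of the notation.

\begin{theorem}[{\cite[Theorem 1.1]{Chang}}]\label{thm:main}
Let $d\geq3$ and $\kappa\geq0$. Then
\begin{itemize}
\item[i)] $\alpha_c^{(2m+2)}<\alpha_c^{(2m)}$ for every $m\geq1$;
\item[ii)] both $\widetilde\alpha_c^{(2m)}$ and $\alpha_c^{(2m)}$ decrease to $\alpha_c$ as $m\to\infty$.
\end{itemize}
\end{theorem}

In \cite{Chang}, part i) is obtained from Russo's formula and the observation that a loop can be lengthened without changing the vertices it covers. We use this observation to compare intensity measures directly.

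Part ii) is the loop analogue of the theorem of G.~Grimmett and J.~Marstrand \cite{GM}. The proof in \cite{Chang}, extended to hyper-edges in \cite{ChangHyper}, derives a sprinkling lemma from a series of estimates on loops and their excursions. It then invokes the dynamic renormalization of \cite[pp.~154--162]{Grimmett}, in which one steers a sequence of fully open boxes, or seeds, and keeps track of the negative information revealed along the way.

Several other routes are known for Bernoulli percolation. S.~Martineau and V.~Tassion \cite{MT}, and then H.~Duminil-Copin, G.~Kozma and Tassion \cite{DKT}, restart the exploration from large connected sets in place of seeds; they rely on uniqueness to do so. S.~Diskin, P.~Easo, R.~R.~Radhakrishnan, B.~Sudakov and Tassion \cite{DERST} first prove supercritical sharpness on all transitive graphs, by an exploration algorithm, and deduce the slab theorem from it by a block argument. Kozma and S.~Nitzan \cite{KN} run an exploration without sprinkling, using a correlation inequality that has recently been proved (see \cite{BR,Gouere}, and \cite{OpenAI} for a hyper-edge inequality). The last two routes yield much more than percolation in slabs, but each has a substantial theorem as an intermediate step.

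Our proof of ii) rests on two changes, which we have not seen elsewhere.
\begin{itemize}
\item The property passed from one box to the next is just that the cluster has at least $k$ vertices in the box. The number of vertices is subadditive, so the square root trick gives both the choice of a direction and the sprinkling estimate. The boxes are fixed in advance, and steering reduces to one choice of signs.
\item Each box receives its own independent sprinkling, and we take a maximal region whose sprinkling carries the cluster to the whole boundary of the region. Every boundary box of this region must fail. For a given region, the probability of this is bounded by conditioning once on one cluster, and a sum over contours ends the proof.
\end{itemize}
The remaining ingredients have clear precedents. Sprinkling, seeds and the square root trick on quarter-faces come from \cite{GM}. Growing from an arbitrary large set comes from \cite{MT,DKT}, and an independent layer of seeds is used in \cite{DERST}. From \cite[Section 4]{Chang} we take the removal of macroscopic loops at a bounded cost, and our last step is a counting version of the H\"older argument given there. We quote only the textbook facts listed in Section~\ref{sec:notation}.

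\emph{Organization of the paper}: Section~\ref{sec:notation} collects notation. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:i} and~\ref{sec:ii}.

\section{Definitions and notation}\label{sec:notation}

\begin{itemize}
\item $B(x,r)=\{y\in\Z^d:|y-x|_\infty\leq r\}$ and $B(r)=B(0,r)$.
\item In expressions such as $\ell\subset K$ or $\ell\cap K\neq\emptyset$, a loop stands for its set of vertices.
\item For a multiset $\omega$ of loops, $\omega^K$ consists of its loops contained in $K$. The superposition of $\omega$ and $\omega'$ is $\omega+\omega'$. Superposing independent soups adds their intensities, and the restrictions of a soup to disjoint sets of loops are independent.
\item For $R\subset\Z^d$, $\cC(R,\omega)$ is the set of vertices joined to $R$ by edges that $\omega$ opens. It contains $R$.
\item Elements $z$ of $\Z^2$ are called \emph{sites} and are identified with $(z,0,\ldots,0)\in\Z^d$.
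\item $(X_t)_{t\geq0}$ is simple random walk on $\Z^d$ started at $0$, and $G(x)=\sum_{t\geq0}\PP[X_t=x]$.
\end{itemize}
Besides Kolmogorov's zero--one law and Doob's maximal inequality, we use the following facts.
\begin{itemize}
\item Harris' inequality: decreasing events of a countable family of independent real random variables are positively correlated.
\item $G(x)\leq C(d)(1+|x|)^{2-d}$ for $d\geq3$, see \cite[Theorem 4.3.1]{LL}. In particular, the loops through a given vertex have total mass at most $G(0)<\infty$.
\item Bernoulli bond percolation on $\Z_+^2$ percolates when its parameter is close to $1$, by the Peierls argument. The loops of length two open the edges independently, with a probability that tends to $1$ as $\alpha\to\infty$. Hence all the thresholds in Theorem~\ref{thm:main} are finite.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main} i)}\label{sec:i}

The \emph{trace} of a loop is the set of edges it crosses. For a finite edge set $F$, let $\nu_m(F)$ be the total mass of the loops with trace $F$ and length at most $2m$.

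\begin{lemma}\label{lem:trace}
For each $m\geq1$ there is $c>0$ such that $\nu_{m+1}(F)\geq(1+c)\nu_m(F)$ for all $F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
Independently for different $F$, the soup $\cL_\alpha^{\leq2m}$ contains a loop with trace $F$ with probability $1-e^{-\alpha\nu_m(F)}$. By Lemma~\ref{lem:trace}, the open edges of $\cL_\alpha^{\leq2m+2}$ stochastically dominate those of $\cL_{(1+c)\alpha}^{\leq2m}$. Thus $(1+c)\alpha_c^{(2m+2)}\leq\alpha_c^{(2m)}<\infty$.

It remains to see that $\alpha_c^{(2m)}>0$. If the cluster of $0$ in $\cL_\alpha^{\leq2m}$ is infinite, then for every $j$ there is a sequence of $j$ distinct loops of this soup, the first covering $0$ and each of the others meeting its predecessor. The expected number of such sequences is at most $(2m\alpha G(0))^j$, which tends to $0$ for small $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
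Suppose that $\nu_m(F)>0$, and take a loop with trace $F$ and length at most $2m$. Inserting back-and-forth steps along one of its edges gives a loop with trace $F$ and length exactly $2m+2$. Hence $\nu_{m+1}(F)/\nu_m(F)>1$. This ratio takes finitely many values, because there are finitely many such $F$ up to translation.
\end{proof}

\begin{remark}
The trace decides whether a loop lies in a slab, so the same proof shows that $\widetilde\alpha_c^{(2m)}$ is strictly decreasing too.
\end{remark}

\section{Proof of Theorem~\ref{thm:main} ii)}\label{sec:ii}

We state the local estimate first, deduce the theorem from it, and prove it at the end of the section.

\begin{defn}[Occupied sites]
Given integers $n\geq k\geq1$, attach to each site $z$ the boxes
\[
Q_z=B(nz,2n)\qquad\text{and}\qquad\Lambda_z=B(nz,8n).
\]
A set $R\subset\Z^d$ \emph{occupies} $z$ if $\#(R\cap Q_z)\geq k$.
\end{defn}

\begin{lemma}[Growth by sprinkling]\label{lem:growth}
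Let $\beta>\alpha_c$ and $\eta>0$, and let $N\geq1$ be an integer. There are integers $n\geq k\geq1$ and $L\geq2$ for which the following holds. Let $z,z'$ be neighboring sites and let $R\subset\Z^d$ occupy $z$. If $\omega$ and $\xi$ are independent and distributed as $(\cL_\beta^{\leq L})^{\Lambda_z\setminus R}$ and $(\cL_{\beta/N}^{\leq L})^{\Lambda_z}$ respectively, then
\[
\PP\bigl[\cC(R,\omega+\xi)\text{ does not occupy }z'\bigr]\leq\eta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
Both sequences are non-increasing, and $\alpha_c\leq\alpha_c^{(2m)}\leq\widetilde\alpha_c^{(2m)}$. So we fix $\alpha>\alpha_c$ and show that $\widetilde\alpha_c^{(2m)}\leq\alpha$ for large $m$. Choose $\beta\in(\alpha_c,\alpha)$, then $N$ and $\eta$ such that
\[
\beta\,(1+17^2/N)\leq\alpha\qquad\text{and}\qquad(4\eta)^{1/(4\cdot17^2)}=1/10 .
\]
Take $n,k,L$ from Lemma~\ref{lem:growth}. The set $S=\bigcup_{z\in\Z_+^2}\Lambda_z$ is a translate of $\Slab(16n)$. Let $\omega$ and $\xi_z$, $z\in\Z_+^2$, be independent, with $\omega$ distributed as $(\cL_\beta^{\leq L})^S$ and $\xi_z$ as $(\cL_{\beta/N}^{\leq L})^{\Lambda_z}$. For $A\subset\Z_+^2$, put
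\[
\cK(A)=\cC\Bigl(B(3n),\ \omega+\sum_{z\in A}\xi_z\Bigr).
\]
This set increases with $A$. The boxes $\Lambda_z$ are disjoint for distinct sites in the same class modulo $17\Z^2$. A loop therefore lies in at most $17^2$ of them, and $\omega+\sum_z\xi_z$ is stochastically dominated by $(\cL_\alpha^{\leq L})^S$. It is enough to prove that $\cK(\Z_+^2)$ is infinite with positive probability, for then $\widetilde\alpha_c^{(2m)}\leq\alpha$ as soon as $2m\geq\max(L,16n)$.

A \emph{region} is a finite set $A\subset\Z_+^2$ containing $0$ such that $A$ and $\Z_+^2\setminus A$ are both connected. Let $\Delta A$ be the set of sites of $\Z_+^2\setminus A$ with a neighbor in $A$. We say that a region $A$ is
\begin{itemize}
\item \emph{good} if $\cK(A)$ occupies every site of $\Delta A$;
\item \emph{blocked} if it is good, $\cK(A)$ is finite, and every $z\in\Delta A$ has a neighbor that $\cK(A\cup\{z\})$ does not occupy.
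\end{itemize}

\emph{Step 1: if $\cK(\Z_+^2)$ is finite, then some region is blocked.}
The region $\{0\}$ is good, since $B(3n)$ contains $Q_z$ for each neighbor $z$ of $0$. There are finitely many good regions, because $\cK(\Z_+^2)$ occupies finitely many sites and $\Delta A$ determines $A$. Let $A$ be a good region that is maximal for inclusion.

Suppose that for some $z\in\Delta A$ the set $\cK(A\cup\{z\})$ occupies all the neighbors of $z$. Let $A'$ be the union of $A\cup\{z\}$ and the finite components of its complement in $\Z_+^2$. Then $A'$ is a region, and each site of $\Delta A'$ belongs to $\Delta A$ or is a neighbor of $z$. All these sites are occupied by $\cK(A\cup\{z\})\subset\cK(A')$. So $A'$ is good, which contradicts maximality. Hence $A$ is blocked.

\emph{Step 2: a given region is unlikely to be blocked.}
Fix a region $A$, and let $j$ be the number of edges between $A$ and $\Z_+^2\setminus A$. Since $\#\Delta A\geq j/4$, we can fix $Z\subset\Delta A$, contained in one class modulo $17\Z^2$, with $\#Z\geq j/(4\cdot17^2)$.

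Let $R$ be a finite set that occupies every site of $\Delta A$. The event $\{\cK(A)=R\}$ depends only on $(\xi_y)_{y\in A}$ and on the loops of $\omega$ that meet $R$. The collections
\[
\omega^{\Lambda_z\setminus R}+\xi_z,\qquad z\in Z,
\]
are therefore independent of this event, and they are mutually independent because the boxes $\Lambda_z$ are disjoint. On $\{\cK(A)=R\}$, we have $\cK(A\cup\{z\})\supset\cC(R,\omega^{\Lambda_z\setminus R}+\xi_z)$. By Lemma~\ref{lem:growth}, the latter set occupies all four neighbors of $z$ except with probability at most $4\eta$. Summing over $R$ gives
\[
\PP[A\text{ is blocked}]\leq\sum_R\PP[\cK(A)=R]\,(4\eta)^{\#Z}\leq10^{-j}.
\]

\emph{Step 3: counting contours.}
By planar duality, the duals of the $j$ boundary edges of a region form a self-avoiding path from the horizontal axis to the vertical axis, and this path determines the region. It starts by crossing an edge $\{(i,0),(i+1,0)\}$ with $0\leq i<j$. There are thus at most $j3^j$ regions with $j$ boundary edges, and
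\[
\PP[\cK(\Z_+^2)\text{ is finite}]\leq\sum_{j\geq1}j\,(3/10)^j=30/49<1.\qedhere
\]
\end{proof}

Two elementary lemmas are needed for Lemma~\ref{lem:growth}. The first is the square root trick, stated for sums.

\begin{lemma}\label{lem:root}
Let $Y_1,\ldots,Y_M$ be increasing functions of a countable family of independent random variables, all with the same law, and let $Y\leq Y_1+\cdots+Y_M$. Then for every $a>0$,
\[
\PP[Y_1<a]\leq\PP[Y<Ma]^{1/M}.
\]
\end{lemma}

\begin{proof}
By Harris' inequality, $\PP[Y_1<a]^M\leq\PP[Y_i<a\text{ for all }i]\leq\PP[Y<Ma]$.
\end{proof}

The second bounds the mass of the loops that cross an annulus. A sharper estimate follows from \cite[Lemma 2.7]{CS}; here is a direct proof of what we use.

\begin{lemma}\label{lem:annulus}
There is $C_0=C_0(d)<\infty$ such that $\mu\bigl(\ell\cap B(n)\neq\emptyset,\ \ell\not\subset B(3n)\bigr)\leq C_0$ for all $n\geq1$.
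\end{lemma}

\begin{proof}
We may take $\kappa=0$, as this only increases $\mu$. Extend a based loop $(x_0,\ldots,x_{t-1})$ periodically and set $\tau_i^\pm=\inf\{s\geq1:|x_{i\pm s}-x_i|_\infty\geq n\}$. If the loop meets $B(n)$ and leaves $B(3n)$, it has a segment of $u<t$ steps inside $B(3n)$ whose endpoints are at $\ell^\infty$-distance at least $2n$. Each of the $u+1$ positions $x_i$ of this segment is at distance at least $n$ from one endpoint, so that $\min(\tau_i^+,\tau_i^-)\leq u$. With $1/\infty=0$, it follows that
\[
\sum_{i=0}^{t-1}1_{\{x_i\in B(3n)\}}\Bigl(\frac1{\tau_i^+}+\frac1{\tau_i^-}\Bigr)\geq1 .
\]
Integrate the left side against $\dot\mu$, which is invariant under cyclic shifts and time reversal. With $\tau=\inf\{s:|X_s|_\infty\geq n\}$, the mass in the statement is at most
\[
2\,\#B(3n)\,\EE\Bigl[\frac1\tau\sum_{t>\tau}1_{\{X_t=0\}}\Bigr]
=2\,\#B(3n)\,\EE\Bigl[\frac{G(X_\tau)}{\tau}\Bigr]\leq C(d)\,n^2\,\EE[1/\tau],
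\]
by the strong Markov property and the bound on $G$. Doob's inequality gives $\PP[\tau\leq s]\leq n^{-4}\EE|X_s|_2^4\leq2s^2/n^4$. Using this for $s\leq n^2$, we get $\EE[1/\tau]=\sum_{s\geq1}\frac{\PP[\tau\leq s]}{s(s+1)}\leq3/n^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
By translation invariance and symmetry, we take $z=0$ and $z'=e_1=(1,0,\ldots,0)$. Fix $\gamma\in(\alpha_c,\beta)$. Let $D=2^dd!$ be the number of signed permutations of the coordinates. We choose the constants in the following order, with no reference to $R$.
\begin{itemize}
\item Take $\epsilon>0$ with $\epsilon+\epsilon_1^{1/D}\leq\eta^N$, where $\epsilon_1=e^{\gamma(C_0+1)}\epsilon$.
\item The existence of an infinite cluster is a tail event, so it holds almost surely in $\cL_\gamma$. Take $r\geq1$ such that $\cC(B(r),\cL_\gamma)$ is finite with probability at most $\epsilon$.
\item Call $x$ a \emph{seed} of a soup if its loops of length two open every edge of $B(x,r)$. Any $k$ vertices include at least $k/(4r+1)^d$ vertices $x$ whose boxes $B(x,r)$ are disjoint. These are seeds of $\cL_{\beta-\gamma}$ independently, with a fixed positive probability. Take $k$ such that every set of $k$ vertices contains a seed of $\cL_{\beta-\gamma}$ with probability at least $1-\epsilon$.
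\item Put $n=\max(r,DNk)$, and take $L\geq2$ with $\mu(\ell\cap B(2n)\neq\emptyset,\ |\ell|>L)\leq1$.
\end{itemize}

\emph{Step 1: many vertices in an annulus.}
Let $\cD=\cC\bigl(B(r),(\cL_\gamma^{\leq L})^{B(6n)}\bigr)$ and $W=\{y\in\Z^d:n\leq|y|_\infty\leq2n\}$. Let $H$ be the event that every loop of $\cL_\gamma$ meeting $B(2n)$ has length at most $L$ and lies in $B(6n)$. It concerns only the loops not used to define $\cD$, so it is independent of $\cD$. By Lemma~\ref{lem:annulus} and the choice of $L$, we have $\PP[H]\geq e^{-\gamma(C_0+1)}$.

Suppose that $H$ occurs and $\cC(B(r),\cL_\gamma)$ is infinite. An open path from $B(r)$, stopped when its norm first equals $2n$, is then contained in $\cD$ and has at least $n$ vertices in $W$. Hence $\PP[H]\,\PP[\#(\cD\cap W)<n]\leq\epsilon$, and so
\[
\PP[\#(\cD\cap W)<DNk]\leq\epsilon_1 .
\]

\emph{Step 2: many vertices in the next box.}
The images $gT$ of $T=\{n,\ldots,2n\}\times\{0,\ldots,2n\}^{d-1}$ under the $D$ signed permutations $g$ cover $W$. The variables $\#(\cD\cap gT)$ are increasing and have the same law. By Lemma~\ref{lem:root},
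\[
\PP[\#(\cD\cap gT)<Nk]\leq\epsilon_1^{1/D}\qquad\text{for every }g.
\]
Let $x\in Q_0$ and $v=x-ne_1$, so that $|v_1|\leq3n$ and $|v_i|\leq2n$ for $i\geq2$. Let $g$ flip the coordinates $i$ for which $v_i>0$. For $y\in T$, the $i$-th coordinate of $v+gy$ has absolute value $\bigl||v_i|-y_i\bigr|\leq2n$. Thus $x+gT\subset Q_{z'}$. Since also $B(x,6n)\subset\Lambda_0$, translation by $x$ yields
\begin{equation}\label{eq:next}
\PP\Bigl[\#\Bigl(\cC\bigl(B(x,r),(\cL_\gamma^{\leq L})^{\Lambda_0}\bigr)\cap Q_{z'}\Bigr)<Nk\Bigr]\leq\epsilon_1^{1/D}\qquad\text{for every }x\in Q_0 .
\end{equation}

\emph{Step 3: starting from $R$.}
Let $\zeta$ be distributed as $(\cL_\beta^{\leq L})^{\Lambda_0}$, and split it into independent soups $\zeta'$ and $\zeta''$ with parameters $\beta-\gamma$ and $\gamma$. As $R$ occupies $0$, the set $R\cap Q_0$ contains a seed of $\zeta'$ except with probability at most $\epsilon$. Let $x$ be the first such seed in lexicographic order. Then $B(x,r)\subset\cC(R,\zeta')$. Conditioning on $\zeta'$ and applying \eqref{eq:next} to $\zeta''$, we obtain
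\begin{equation}\label{eq:full}
\PP\bigl[\#(\cC(R,\zeta)\cap Q_{z'})<Nk\bigr]\leq\epsilon+\epsilon_1^{1/D}\leq\eta^N .
\end{equation}

\emph{Step 4: thinning the loops that meet $R$.}
Now write $\zeta=\omega+\zeta_1+\cdots+\zeta_N$ with independent terms. Here $\omega=\zeta^{\Lambda_0\setminus R}$, and each $\zeta_i$ is distributed as the collection of loops of $\xi$ that meet $R$. In a shortest chain of intersecting loops of $\zeta$ from $R$ to a vertex outside $R$, only the first loop meets $R$. Therefore
\[
\cC(R,\zeta)=\bigcup_{i=1}^N\cC(R,\omega+\zeta_i).
\]
The variables $Y_i=\#(\cC(R,\omega+\zeta_i)\cap Q_{z'})$ are increasing and have the same law, and their sum is at least $\#(\cC(R,\zeta)\cap Q_{z'})$. Lemma~\ref{lem:root} and \eqref{eq:full} give $\PP[Y_1<k]\leq\eta$. Since $\omega+\xi$ stochastically dominates $\omega+\zeta_1$, the lemma follows.
\end{proof}

\begin{remark}
This section uses only three properties of $\mu$: invariance under the lattice symmetries, finite mass at each vertex with positive mass on loops of length two, and Lemma~\ref{lem:annulus}. All three are immediate for the restriction of $\mu$ to loops of length two. In that case the model is Bernoulli bond percolation, and we recover the slab theorem of \cite{GM}.
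\end{remark}

\end{document}
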